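\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\hph}{\widehat{\varphi}}
\newcommand{\nil}{\varnothing}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the local characterization\\ of shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gillespie and Levinson characterized the crystal-like structure on shifted tableaux by local axioms in the style of Stembridge. We give a shorter proof, consisting of one induction and one explicit calculation on tableaux with three letters. The proof also shows that five of their sixteen merge axioms follow from the remaining axioms.
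\end{abstract}

\section{Introduction}

Kashiwara's crystals \cite{Kashiwara} encode representations of quantum groups as weighted, edge-labeled directed graphs; see \cite{BS} for an introduction. In type A the vertices may be taken to be semistandard Young tableaux, and Stembridge \cite{Stembridge} showed that these graphs can be recognized from a few local conditions. A generating function is therefore Schur positive once its terms have been arranged in a graph meeting those conditions, as in the work of Morse and Schilling \cite{MS}.

Gillespie, Levinson and Purbhoo \cite{GLP} built a similar graph on the set $\ShST(\sigma,n)$ of shifted tableaux of shape $\sigma$, with two lowering operators $F_i,F_i'$ for each index $i$. Gillespie and Levinson then found local axioms for it, which play the same role for Schur $Q$-positivity. Our purpose is to simplify the proof of their main result. A vertex is called \textbf{maximal} if it has no incoming edge.

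\begin{theorem}[{\cite[Theorem 1.3]{GL}}]\label{thm:main}
Let $G$ be a directed graph with vertex weights in $\mathbb{Z}_{\ge0}^n$ and edge labels in $\{1',1,\dots,(n-1)',n-1\}$ that satisfies the axioms of Section~\ref{sec:axioms}. Each connected component $C$ of $G$ has exactly one maximal vertex. Its weight $\sigma$ is a strict partition, and there is a unique isomorphism $C\cong\ShST(\sigma,n)$ of weighted, edge-labeled graphs.
\end{theorem}

The argument in \cite{GL} has three parts. The first shows that the maximal vertex is unique, and rests on a delicate lemma excluding one combination of string lengths. The second uses three more lemmas on string lengths to show that the highest weight determines the graph. The third checks the axioms on tableaux, with a separate analysis for each. We keep the top-down induction, which goes back to Stembridge, and make four changes.
\begin{itemize}
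\item We compare $G$ from the outset with a disjoint union of tableau crystals, one for each maximal vertex. The first part then disappears. An easy observation about tableaux, property (U) below, replaces the excluded lengths lemma.
\item In the induction, an edge labeled $i$ or $i'$ counts as $i$ steps. The string lengths that \cite{GL} must transport along primed edges are then known by the induction hypothesis.
\item We treat both octagon relations by exchanging the roles of the two graphs. This device is used in \cite{GL} for one octagon. Using it for both removes the longest case of that induction.
\item One explicit description of $F_2$ (Lemma~\ref{lem:F2}) gives all four axioms for pairs of unprimed edges together.
\end{itemize}
We also borrow from \cite{GL} the use of the ``if and only if'' axioms to carry a square from one graph to the other, the idea of sliding a square along primed edges, and the reduction to straight tableaux with three letters. The two preliminary lemmas of Section~\ref{sec:proof} and the short checks of (A1), (A3$^*$) and (A4) have close counterparts there. Everything is proved here, apart from the basic properties of the operators, which we quote from \cite{GLP}. The local-to-global theorem of \cite{GLP} is not used.

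\begin{remark}
We prove that $\ShST(\sigma,n)$ satisfies all the axioms. For $G$, however, we never use (A5), (A7), (A8), (A2$^*$) or (A4$^*$), so these five are consequences of the others. Nor do we assume that $G$ is finite.
\end{remark}

Section~\ref{sec:background} collects background, and Section~\ref{sec:axioms} lists the axioms. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from a proposition about tableaux, which is proved in Sections~\ref{sec:tableaux} and~\ref{sec:merge}.

\section{Background}\label{sec:background}

\subsection{Words and shifted tableaux}

In the alphabet $1'<1<2'<2<\cdots$, the letters $i'$ and $i$ have \textbf{value} $i$. By ``an $i$'' we always mean an unprimed letter. Two sequences of letters are \textbf{representatives} of the same \textbf{word} if they differ only in the primes on the first letter of each value. In the \textbf{canonical} representative these first letters are unprimed. The weight coordinate $\wt_i$ counts the letters of value $i$.

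The shifted diagram of a strict partition $\sigma$ has $\sigma_j$ boxes in row $j$, beginning in column $j$. A \textbf{tableau} fills it so that rows and columns weakly increase, no primed letter repeats in a row, and no unprimed letter repeats in a column. Its \textbf{reading word} lists the rows from bottom to top, each from left to right. The set $\ShST(\sigma,n)$ consists of the tableaux with values at most $n$ and canonical reading word. After altering a word or tableau, we always return it to canonical form.

\subsection{Shifted tableau crystals}

The operators $F_i,F_i'$ of \cite{GLP}, with partial inverses $E_i,E_i'$, act on the subword of letters of values $i$ and $i+1$. The rules are the same for every $i$ and are recalled in Section~\ref{sec:tableaux}. The operators act on tableaux through reading words. Drawing an edge labeled $i$ for $F_i$, and one labeled $i'$ for $F_i'$, makes both words and tableaux into graphs. The following facts come from \cite{GLP}.
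\begin{itemize}
\item[(T1)] The operators take tableaux to tableaux and commute with shifted jeu de taquin. Rectification maps each component of the graph of words with values at most $n$ isomorphically onto some $\ShST(\lambda,n)$.
\item[(T2)] The only maximal vertex of $\ShST(\sigma,n)$ is the tableau $Y_\sigma$ whose row $j$ is filled with $j$'s. In particular, the graph is connected.
\item[(T3)] On words with values at most $3$, let $\eta$ replace each $j$ by $(4-j)'$ and each $j'$ by $4-j$. This involution reverses weights, and it conjugates $F_i$ to $E_{3-i}$ and $F_i'$ to $E'_{3-i}$.
\end{itemize}

\section{The axioms}\label{sec:axioms}

We keep the axiom labels of \cite{GL}. An edge labeled $i$ or $i'$ has \textbf{color} $i$. An \textbf{$i$-string} is a component of the subgraph formed by all vertices and the edges of color $i$.

\subsection{Basic axioms}

\begin{itemize}
\item[(B1)] Every $i$-string is collapsed or separated. A \textbf{collapsed} string has vertices $v_0,\dots,v_\ell$, with both an $i$-edge and an $i'$-edge from each to the next. A \textbf{separated} string consists of two paths $u_0\to\dots\to u_\ell$ and $v_0\to\dots\to v_\ell$ of $i$-edges, together with $i'$-edges $u_t\to v_t$. In both cases $\ell\ge0$. A vertex is the top of a collapsed $i$-string exactly when $\wt_{i+1}=0$, and the bottom of one exactly when $\wt_i=0$.
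\end{itemize}
In a separated string we call the $u_t$ \textbf{upper} and the $v_t$ \textbf{lower}. Let $f_i,f_i'$ be the partial operators that follow edges, and $e_i,e_i'$ their partial inverses; the value $\nil$ means undefined. Note that $f_if_i'=f_i'f_i$. Let $\eps_i(v)$ and $\ph_i(v)$ be the distances from $v$ to the top and bottom of its $i$-string. Let $\heps_i(v)$ and $\hph_i(v)$ be the numbers of times that $e_i$ and $f_i$ can be applied to $v$.
\begin{itemize}
\item[(K)] An edge of color $i$ moves one unit of weight from coordinate $i$ to coordinate $i+1$, and $\ph_i-\eps_i=\wt_i-\wt_{i+1}$.
\item[(B2)] If the colors of two edges differ by more than $1$, and the edges share a source or share a target, then they complete to a square whose opposite sides have equal labels.
\item[(B3)] Along an edge of color $i\pm1$, the pair $(\eps_i,\ph_i)$ changes by $(0,1)$ or by $(-1,0)$.
\end{itemize}

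\subsection{Merge axioms}

These axioms concern any two adjacent colors $i$ and $i+1$, which \emph{we abbreviate to $1$ and $2$}. We write $A\doteq B$ when $A$ and $B$ are defined and equal. Each axiom starts from an edge $w\to x$ of color $1$ and an edge $w\to y$ of color $2$, and we put
\[\Delta=\bigl(\eps_1(w)-\eps_1(y),\ \eps_2(w)-\eps_2(x)\bigr)\in\{0,1\}^2.\]
\begin{itemize}
\item[(A1)] If $x=f_1'w$ and $y=f_2'w$, then $f_1'f_2'w\doteq f_2'f_1'w$.
\item[(A2)] Let $x=f_1'w$ and $y=f_2'w$. We have $f_1f_2'w\doteq f_2f_1'w$ and $f_1'f_2'w\ne f_1f_2'w$ if and only if $\Delta=(0,0)$, $\ph_2(w)=1$ and $\hph_2(w)=0$.
\item[(A3)] If $x=f_1'w$ and $y=f_2w$, and either $x\ne f_1w$ or $y\ne f_2'w$, then $f_1'f_2w\doteq f_2f_1'w$.
\item[(A4)] Let $x=f_1w$ and $y=f_2'w$. We have $f_1f_2'w\doteq f_2'f_1w$ if and only if $\heps_1(w)>0$.
\end{itemize}
In the other four axioms, $x=f_1w$, $y=f_2w$ and $f_1'w=\nil$.
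\begin{itemize}
\item[(A5)] $f_1'f_2w\doteq f_2'f_1w$ if and only if $\Delta=(1,1)$.
\item[(A6)] $f_1f_2w\doteq f_2f_1w$ if and only if $\Delta$ is $(1,0)$ or $(0,1)$.
\item[(A7)] $f_2f_1'f_1f_2w\doteq f_1'f_2^2f_1w$ and $f_1f_2w\ne f_2f_1w$ if and only if $\Delta=(0,0)$ and $\heps_1(y)=\heps_1(w)+1$.
\item[(A8)] $f_2f_1^2f_2w\doteq f_1f_2^2f_1w$ and $f_1f_2w\ne f_2f_1w$ if and only if $\Delta=(0,0)$ and $\hph_1(y)\ge2$.
\end{itemize}

\subsection{Dual axioms}

Axioms (A1$^*$)--(A8$^*$) are obtained by exchanging $f$ with $e$, $\eps$ with $\ph$, and color $1$ with color $2$, keeping all primes and hats. They start from an edge $x\to w$ of color $2$ and an edge $y\to w$ of color $1$, and $\Delta$ becomes
\[\Delta'=\bigl(\ph_2(w)-\ph_2(y),\ \ph_1(w)-\ph_1(x)\bigr).\]
In particular, (A5$^*$)--(A8$^*$) apply when $x=e_2w$, $y=e_1w$ and $e_2'w=\nil$.

\section{Identification with the tableau crystals}\label{sec:proof}

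\subsection{Preliminary results}

\begin{lemma}\label{lem:strings}
The basic axioms imply the following.
\begin{itemize}
\item[(i)] The $i$-string of $v$ is collapsed if and only if $\ph_i(v)=\wt_i(v)$.
\item[(ii)] If $u\to v$ has color $2$ and the $1$-string of $u$ is collapsed, so is that of $v$. If $u\to v$ has color $1$ and the $2$-string of $v$ is collapsed, so is that of $u$.
\item[(iii)] An $i$-string is determined up to isomorphism by the weight of its top. The weight of a maximal vertex is a strict partition, possibly followed by zeros.
\end{itemize}
\end{lemma}

\begin{proof}
By (K), the number $\wt_i(v)-\ph_i(v)=\wt_{i+1}(v)-\eps_i(v)$ is the value of $\wt_{i+1}$ at the top of the string. It is thus nonnegative, and it vanishes exactly for collapsed strings. This gives (i). Part (ii) follows, since (B3) shows that $\wt_1-\ph_1$ weakly decreases along edges of color $2$, and $\wt_3-\eps_2$ weakly increases along edges of color $1$. If the top has weight $\sigma$, the string has length $\sigma_i-\sigma_{i+1}$, and it is separated exactly when $\sigma_{i+1}>0$. A separated string has positive length, so (iii) follows.
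\end{proof}

\begin{lemma}\label{lem:octagon}
Assume the axioms. Suppose that $y=e_1w$ and $e_2w$ are defined, $e_2'w=\nil$, and $\Delta'=(0,0)$. Then $\eps_2(y)\ge2$, and
\[e_2w=\begin{cases}f_1^2f_2\,e_1e_2e_2\,y&\text{if }\heps_2(y)\ge2,\\[2pt] f_1^2f_2'\,e_1e_2'e_2\,y&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Since $\ph_2(y)=\ph_2(w)$, Axiom (B3) gives $\eps_2(y)=\eps_2(w)+1\ge2$. The first formula is (A8$^*$). If $\heps_2(y)<2$, then $y$ is lower in its $2$-string. As $w$ is upper in its own, $\hph_2(y)=\ph_2(y)=\ph_2(w)=\hph_2(w)+1$, and (A7$^*$) gives the second formula.
\end{proof}

The next statement is proved in Sections~\ref{sec:tableaux} and~\ref{sec:merge}.

\begin{proposition}\label{prop:tableaux}
The graph $\ShST(\sigma,n)$ satisfies all the axioms. For any adjacent colors, again written $1$ and $2$, it also has the following property.
\begin{itemize}
\item[\textup{(U)}] If $y$ is the top of a separated $1$-string and $\eps_2(y)>0$, then there is an edge $z\to y$ of color $2$ with $f_1'z\ne\nil$.
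\end{itemize}
\end{proposition}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each maximal vertex $g$ of $G$, take a copy of $\ShST(\wt(g),n)$, as Lemma~\ref{lem:strings}(iii) permits. Let $H$ be the disjoint union of these copies. We construct an isomorphism $G\to H$.

Define the \textbf{depth} of a vertex by
\[d(v)=\sum_j\binom j2\wt_j(v)\ \ge0.\]
An edge of color $i$ raises the depth by $i$. Call two vertices \textbf{alike} if they have the same weight and, for every $i$, occupy the same position in isomorphic $i$-strings.

Fix $r\ge0$, and call the vertices of depth less than $r$ \textbf{old}. Suppose that we have an isomorphism between the subgraphs of $G$ and $H$ induced on the old vertices, under which corresponding vertices are alike and each old maximal vertex $g$ corresponds to $Y_{\wt(g)}$ in its own copy. For $r=0$ this is vacuous. Write $v\mapsto\tilde v$ for the correspondence in either direction. Every edge out of an old vertex $v$ has a \textbf{partner}, the edge out of $\tilde v$ with the same label.

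Let $w$ be a vertex of depth $r$ in \emph{either} graph. Say that two edges into $w$ \textbf{agree} if their partners have the same target. This is an equivalence relation. Steps 1--5 show that all edges into $w$ agree.

\medskip\noindent\textbf{Step 1: Reduction to adjacent colors.}
Two edges of color $i$ into $w$ either form a double edge or close a square inside an $i$-string. The top $z$ of this configuration is old, and the $i$-string of $\tilde z$ contains the same configuration, so the edges agree. Two edges whose colors differ by more than $1$ close a square by (B2). They agree by (B2) at $\tilde z$, where $z$ is again the top.

We may therefore suppose that $w$ receives edges of colors $i$ and $i+1$, written $1$ and $2$. It is enough to find one edge of color $1$ and one of color $2$ that agree.

\medskip\noindent\textbf{Step 2: Squares containing a $1'$-edge.}
We are done whenever
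\begin{equation}\label{eq:star}
w=f_1'y,\quad\text{and there is an edge $z\to y$ of color $2$ with $f_1'z\ne\nil$.}
\end{equation}
Indeed, if $y=f_2'z$, then (A1) applies at both $z$ and $\tilde z$. Otherwise $y=f_2z\ne f_2'z$, and (A3) applies at both. Either way there is an edge $f_1'z\to w$ of color $2$ that agrees with $y\to w$.

If $e_1'w$ and $e_2'w$ are both defined, then (A1$^*$) gives \eqref{eq:star}. If $e_1w=\nil$, then $y=e_1'w$ is the top of a separated $1$-string, and $\eps_2(y)\ge\eps_2(w)>0$ by (B3). Property (U) applies to whichever of $y,\tilde y$ lies in $H$. Its conclusion involves only old vertices, so it holds at both, and again we have \eqref{eq:star}.

\medskip\noindent\textbf{Step 3: The remaining case with $e_2'w\ne\nil$.}
Here $e_1w\ne\nil$ and $e_1'w=\nil$. By (A3$^*$) there is a vertex $z$ with $f_1f_2'z=f_2'f_1z=w$. Then $\heps_1(\tilde z)=\heps_1(z)>0$ by (A4), and (A4) closes the same square at $\tilde z$.

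From now on, $y=e_1w$ and $x=e_2w$ are defined and $e_2'w=\nil$.

\medskip\noindent\textbf{Step 4: The case $\Delta'\ne(0,0)$.}
If $\Delta'=(1,1)$, then (A5$^*$) gives $z$ with $f_1'z=x$ and $f_2'z=y$. By (A1) the vertex $f_1'y$ receives a $2'$-edge, so it is not $w$. Hence the numerical conditions of (A2) hold at $z$. They involve only the old vertices $z,x,y$, so they hold at $\tilde z$, and (A2) gives $f_1\tilde y=f_2\tilde x$.

If $\Delta'$ is $(1,0)$ or $(0,1)$, then (A6$^*$) gives $z$ with $f_1z=x$ and $f_2z=y$. Consider the $1$-string of $z$. If it is collapsed, so is that of $y$ by Lemma~\ref{lem:strings}(ii), and \eqref{eq:star} holds. If $z$ is lower, then (A6) carries the square from $z$ to $\tilde z$, because $\Delta$ is the same at both.

Suppose that $z$ is upper, and put $z'=f_1'z$. Applying (A3) at the upper vertices $z$ and $x$ gives
\[f_1f_2z'=f_1'(f_1f_2z),\qquad f_2f_1z'=f_1'(f_2f_1z)\ne\nil.\]
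Since $f_1'$ is injective, $f_1$ and $f_2$ commute at $z$ if and only if they commute at $z'$. The same reasoning applies at $\tilde z$. As $z'$ is lower, (A6) decides the question from the value of $\Delta$ at $z'$. Since $f_2z'=f_1'y$, that value is
\[\bigl(\eps_1(z)-\eps_1(y),\ \eps_2(z')-\eps_2(f_1z')\bigr).\]
Every vertex appearing here is old, because
\[d(f_1z')=d(z)+2i<d(z)+2i+1=r.\]
The value is therefore the same in both graphs, and $f_1\tilde y=f_2\tilde x$.

\medskip\noindent\textbf{Step 5: The case $\Delta'=(0,0)$.}
Put $u=f_1\tilde y$, a vertex of depth $r$. Lemma~\ref{lem:octagon} gives $\eps_2(\tilde y)=\eps_2(y)\ge2$, so $u$ receives an edge of color $2$ by (B3). If $u$ falls under Steps 2--4, this edge agrees with $\tilde y\to u$. Its partner then ends at $w$ and agrees with $y\to w$, as required.

Otherwise Lemma~\ref{lem:octagon} applies to $u$ as well as to $w$. It expresses $e_2w$ in terms of $y$, and $e_2u$ in terms of $\tilde y$, by the same sequence of operators, which passes only through old vertices. Thus $e_2u=\tilde x$, and the edges $x\to w$ and $y\to w$ agree.

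\medskip\noindent\textbf{Step 6: Extending the isomorphism.}
We have shown that two edges ending at depth $r$ have the same target if and only if their partners do. This matches the nonmaximal vertices of depth $r$ in the two graphs bijectively, preserving edges and weights. By (T2), the maximal vertices of depth $r$ are matched by $g\mapsto Y_{\wt(g)}$.

It remains to see that matched vertices $w,\tilde w$ are alike. If they receive edges of color $j$, then their $j$-strings and positions are inherited from the old sources of those edges. If not, both are tops of their $j$-strings, and Lemma~\ref{lem:strings}(iii) applies. This completes the induction.

Taking the union over $r$ gives $G\cong H$. By (T2), each component of $G$ is then some $\ShST(\sigma,n)$, with a single maximal vertex, of weight $\sigma$. Any isomorphism must send that vertex to $Y_\sigma$ and commute with the lowering operators, so it is unique.
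\end{proof}

\section{Tableaux with three letters and the basic axioms}\label{sec:tableaux}

A statement about colors $i$ and $i+1$ involves only the letters of values $i,i+1,i+2$. By (T1), it suffices to prove such a statement on the graphs $\ShST(\lambda,3)$, and it then holds for all words. By (T3), it also suffices to prove one axiom from each dual pair.

\subsection{The operators}

A tableau $T\in\ShST(\lambda,3)$ has the form
\[
\begin{array}{ll}
\text{row 1:}&1^a\,(2')^\kappa\,2^{q-\kappa}\,(3')^\rho\,3^*\\
\text{row 2:}&2^b\,(3')^\pi\,3^{p-\pi}\\
\text{row 3:}&3^c
\end{array}
\qquad\quad\kappa,\rho,\pi\in\{0,1\},
\]
where $*$ denotes any number of repetitions. Put $m=b-c\ge0$. If $m=0<b$, the column condition forces $\pi=1$. Canonical form means that $\kappa=0$ if $b=0$, that $\pi=0$ if $c=0$, and that $\rho=0$ if $c=p=0$. Letters are always inserted into a row so as to keep it weakly increasing.

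We now recall the rules of \cite{GLP}. Those for color $1$ are explicit on $T$. If $b=0$, the $1$-string is collapsed, and both $F_1$ and $F_1'$ turn the last $1$ into a $2$. If $b>0$, the string is separated, and $T$ is upper or lower according as $\kappa=0$ or $\kappa=1$. In that case $F_1'$ turns the last $1$ of an upper tableau into $2'$, while $F_1$ removes a $1$ from row 1 and inserts a $2$, provided the result is a tableau. Thus
\[\eps_1=q,\qquad\heps_1=q-\kappa,\qquad\ph_1=a-b,\]
and the triple $(a,b,\kappa)$ decides whether $F_1$ and $F_1'$ are defined.

For color $2$, consider the subword of letters of values $2$ and $3$. The operator $F_2'$ turns the last $2$ of the canonical representative into $3'$, provided there is a $2$ and no $3'$ follows the last one. Otherwise it is undefined.

The operator $F_2$ uses a \textbf{lattice walk} from the origin, with one unit step for each letter. On either axis, letters of value $2$ step east and letters of value $3$ step north. Off the axes, $2',2,3',3$ step east, south, west and north respectively. The walk ends at $(\ph_2,\eps_2)$. A substring of a representative is \textbf{critical} if it has one of the following forms, where $(x,y)$ is the position of the walk just before it.
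\begin{center}
\begin{tabular}{c|c|c|c}
Type&Substring&Position&Replacement\\\hline
1F&$2\,(2')^*\,3'$&$y=0$, or $y=1$ and $x\ge1$&$3'\,(2')^*\,3$\\
2F&$2\,3^*\,2'$&$x=0$, or $x=1$ and $y\ge1$&$3'\,3^*\,2$\\
3F&$2$&$y=0$&$3$\\
4F&$2'$&$x=0$&$3'$\\
5F&$2$ or $3'$&$x=1$ and $y\ge1$&none
\end{tabular}
\end{center}
The \textbf{final} critical substring is the longest among those that start furthest to the right; any remaining choice does not affect the result. The operator $F_2$ replaces it as shown. If it has type 5F, or there is no critical substring, $F_2$ is undefined.

When the canonical representative has a critical substring, the other representatives can be ignored. Priming the first $2$ creates only a substring of type 4F, of length one and at the earliest possible start. Priming the first $3$ can create only a substring of type 1F ending at that letter. Its initial $2$ is already critical of type 3F, and every replacement starting there gives the same word, with that $2$ turned into a $3$.

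\subsection{Axioms (B1), (B2), (B3) and (K)}

Axioms (B1) and (K) are visible in the rules for color $1$. Axiom (B2) holds because distant colors act on disjoint subwords. Each of $F_2,F_2'$ changes the value of exactly one letter, so it lowers $\eps_1=q$ by $0$ or $1$. With (K), this gives (B3) for the effect of color $2$ on $1$-strings, and $\eta$ gives the other half.

\subsection{A description of $F_2$}

Call $T$ \textbf{regular} if $q\ge1$ and either $\kappa=1$ or $m=0$. For such $T$, put $k=q-1$.

\begin{lemma}\label{lem:F2}
Let $T$ be regular. Then
\begin{equation}\label{eq:phi}
\ph_2(T)=m+1+\max(k-p,\,-\rho).
\end{equation}
\begin{itemize}
\item[\textup{(M1)}] If $k\ge1$ and $k+\rho>p$, then $F_2$ removes a $2$ from row 1 and inserts a $3$ there.
\end{itemize}
If \textup{(M1)} does not apply and $\kappa=1$, then $F_2T$ is defined in exactly the following cases.
\begin{itemize}
\item[\textup{(M2)}] If $m\ge1$ and $k+\rho\le p$, then $F_2$ removes a $2$ from row 2 and inserts a $3$ there. The exception is $m=1$, $\pi=0$, when it inserts $3'$ instead and unprimes the $2'$ in row 1.
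\item[\textup{(M3)}] If $m\ge1$, $k=p=0$ and $\rho=1$, then $F_2$ turns the last $2$ of row 2 into $3'$ and unprimes the $3'$ in row 1.
\item[\textup{(M4)}] If $m=k=\rho=0$, then $F_2$ turns the $2'$ in row 1 into $3'$.
\end{itemize}
\end{lemma}

\begin{proof}
The letters $3^c2^b$ take the walk to $(m,0)$, unless $m=0<b$. In that case they take it to $(1,1)$, and the following $3'$ takes it to $(0,1)$. Either way, row 2 ends at $(m,p)$. By regularity, the first letter of value $2$ in row 1 steps east to $(m+1,p)$. The next $k$ letters step south until they reach the $x$-axis, and then east. A following $3'$ steps west if $k<p$ and north otherwise, and the $3$'s step north. This proves \eqref{eq:phi}.

Under the conditions of (M1), the last $2$ of row 1 starts at $y=0$ if $\rho=0$, and at $y\le1$ if $\rho=1$. It begins the critical substring $2$ or $23'$ respectively. This substring is final, since the $3'$ starts on the $x$-axis.

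Now let $\kappa=1$, so that $b>0$, and suppose that (M1) does not apply. Then either $k+\rho\le p$, or $k=p=0$ and $\rho=1$. The second alternative forces $m\ge1$.

Suppose that $m\ge1$. No critical substring starts in row 1: the $2'$ starts at $x\ge1$, each $2$ starts at $x\ge2$ and $y\ge1+\rho$, and a $3'$ starts at $x\ge2$. A $3'$ in row 2 starts on the $x$-axis and is not critical either. The last $2$ of row 2 starts at $(1,1)$ if $m=1$ and $c\ge1$, and at $(m-1,0)$ otherwise. The longest critical substring beginning with it is $22'3'$ in case (M3). In case (M2), it is $23'$ if $\pi=1$, it is $2\,3^p\,2'$ if $\pi=0$ and $m=1$, and it is $2$ if $\pi=0$ and $m\ge2$. The replacements are the ones stated.

Suppose that $m=0$. The $2'$ has type 4F, and it is final if $k=\rho=0$. Otherwise the last of the $k+\rho$ letters after it starts at $x=1$, $y\ge1$, and is final of type 5F.
\end{proof}

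\section{Verifying the merge axioms}\label{sec:merge}

We now finish the proof of Proposition~\ref{prop:tableaux}. When $F_2'$ is defined and $\heps_1>0$, it acts in row 1 and preserves $(a,b,\kappa)$. When it is defined and $\heps_1=0$, it acts in row 2 and lowers $b$.

\subsection{Axioms (A1), (A4), (A3$^*$) and property (U)}

\textbf{(A1).} The operator $F_1'$ is defined exactly when $\kappa=0$ and $a>b$, and $F_2'$ preserves this condition. The letter created by $F_1'$ is either primed or precedes all other letters of value $2$, so it does not affect the action of $F_2'$. Both composites therefore make the same two changes.

\medskip\noindent\textbf{(A4).} If $\heps_1(T)>0$, then $F_2'$ changes the last $2$ of row 1 and preserves $(a,b,\kappa)$, while $F_1$ trades a $1$ for a $2$ in that row. Each is defined after the other, and they commute. If $\heps_1(T)=0$, then $F_2'$ changes row 2 of $T$ but cannot change row 2 of $F_1T$, so they do not commute.

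\medskip\noindent\textbf{(A3$^*$).} Let $T=F_2'X$ with $E_1T$ defined, so that row 1 of $T$ contains a $2$. If $F_2'$ acts in row 1 of $X$, then that row has at least two $2$'s, and (A4) at $E_1X$ gives the required square. Otherwise row 1 of $X$ has no $2$, and the $2$ in row 1 of $T$ is a $2'$ of $X$ that has become the first letter of its value. Then $T$ has $b=\rho=0$ and $q=1$, and \eqref{eq:phi} gives $\ph_2(T)=1=\wt_2(T)$. Both strings through $T$ are collapsed, which is the case that (A3$^*$) leaves out.

\medskip\noindent\textbf{(U).} Here $T$ has $q=0<b$. The source $X$ of an edge of color $2$ into $T$ also has $b>0$, so it suffices to find such an $X$ with $\kappa=0$. If $T$ has $\rho=1$, obtain $X$ by turning the $3'$ in row 1 into a $2$; then $F_2'X=T$. If $T$ has $\rho=0$, any source will do. Indeed, the edge would have to raise the value of a $2'$ in row 1 of $X$, and only (M4) does this, leaving $\rho=1$.

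\subsection{Axioms (A5)--(A8)}

Let $F_1T$ and $F_2T$ be defined and $F_1'T=\nil$, so that $\kappa=1$. The first entry of $\Delta$ is $1$ exactly when $F_2$ lowers $q$. The operator $F_1$ raises $k$ by one and preserves $m,p,\kappa,\pi,\rho$. By \eqref{eq:phi} and (B3), the second entry of $\Delta$ is thus $0$ exactly when $k+\rho\ge p$. Lemma~\ref{lem:F2} now gives the following table.
\begin{center}
\begin{tabular}{c|c|c|c|c}
Move at $T$&(M1)&(M2), $k+\rho<p$&(M4)&(M2), $k+\rho=p$; or (M3)\\\hline
$\Delta$&$(1,0)$&$(0,1)$&$(1,1)$&$(0,0)$
\end{tabular}
\end{center}

\noindent\textbf{The cases $\Delta=(1,0)$ and $\Delta=(0,1)$.} The operator $F_2$ makes the same move at $F_1T$ as at $T$. Also $F_1$ is defined at $F_2T$, because either $(a,b,\kappa)$ is unchanged or $\ph_1$ has risen to at least $2$. Hence $F_1F_2T\doteq F_2F_1T$.

\medskip\noindent\textbf{The case $\Delta=(1,1)$.} Row 1 is $1^a2'3^*$, and both $F_1'F_2T$ and $F_2'F_1T$ replace its letters $12'$ by $2'3'$. Lemma~\ref{lem:F2} gives $F_2F_1T=\nil$. Conversely, suppose that $F_1'F_2T\doteq F_2'F_1T$. The right side has the same row 2 as $T$, so $F_2$ acts within row 1. Since $F_1'$ is defined afterwards, the move is (M4). This proves (A5).

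\medskip\noindent\textbf{The case $\Delta=(0,0)$.} Put $S=F_2T$. By Lemma~\ref{lem:F2}, $S$ is regular, it has the same $q$ as $T$, its parameters satisfy $k+\rho=p-1$, and $\ph_1(S)\ge2$. Write $X^+$ for the result of removing a $1$ from row 1 of $X$ and inserting a $3$. Move (M1) applies at $F_1T$, so $F_2F_1T=T^+$. This differs from $F_1F_2T$ in row 2, and (A6) is now established in all cases.

The moves do not depend on the numbers of $1$'s and $3$'s in row 1, so $F_2^2F_1T=S^+$. Let $F$ be $F_1$ or $F_1'$. The tableaux $F_1S$ and $S^+$ have the same $(a,b,\kappa)$, so $F$ is defined on both or on neither. If it is defined, then $FF_1S$ is regular, with $k\ge2$ and $k+\rho=p+1$. Move (M1) applies, and
\[F_2FF_1F_2T=FS^+=FF_2^2F_1T.\]
For $F=F_1$, being defined means that $\hph_1(S)\ge2$. For $F=F_1'$, it means that $S$ has $\kappa=0$, or equivalently that $\heps_1(S)=\heps_1(T)+1$. These are the conditions in (A8) and (A7). The relations in those two axioms require $\nil\ne F_2F_1T\ne F_1F_2T$, so they fail for the other three values of $\Delta$. This proves (A7) and (A8).

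\subsection{Axiom (A2$^*$)}

Let $E_1'T$ and $E_2'T$ be defined. The axiom asserts that the first two of the following conditions are equivalent. We show that each is equivalent to the third.
\begin{itemize}
\item[(i)] There is a tableau $Z$ with $F_1'F_2Z=F_2'F_1Z=T$ and $F_2'Z\ne F_2Z$.
\item[(ii)] $\Delta'=(0,0)$, $\eps_1(T)=1$ and $\heps_1(T)=0$.
\item[(iii)] $T$ has $m=0$, and its row 1 is $1^*2'3'3^*$.
\end{itemize}

Assume (iii), and form $Z$ by replacing $2'3'$ in row 1 with $12'$. Move (M4) applies at $Z$, and $F_2'Z=\nil$ because $\pi=1$. So (i) holds. The tableau $E_2'T=F_1Z$ has the same $\ph_1$ as $T$. Also $\ph_2(T)=0$ by \eqref{eq:phi}, whence $\ph_2(E_1'T)=0$ by (B3). So (ii) holds.

Assume (i). Since $F_2'$ acts in row 1 of $F_1Z$, the tableaux $Z$ and $T$ have the same $b$ and $\kappa$. If $b=0$, then $F_1Z=F_1'Z$, and (A3) gives $F_2F_1Z=T=F_2'F_1Z$. The $2$-string of $F_1Z$ is then collapsed, and so is that of $Z$ by Lemma~\ref{lem:strings}(ii), contrary to (i). Hence $b>0$, and $\kappa=1$ because $E_1'T$ is defined. Now (A5) shows that the move at $Z$ is (M4), which gives (iii).

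Assume (ii), so that $\kappa=q=1$. The operator $E_1'$ deletes the $2'$ from the walk. If $m\ge1$, this shifts the rest of the walk one step west, contrary to $\ph_2(E_1'T)=\ph_2(T)$. So $m=0$, and $c=b>0$. Since $\ph_1(E_2'T)=\ph_1(T)$, the operator $F_2'$ produces $T$ by acting in row 1. Therefore $\rho=1$, and (iii) holds.

This completes the proof of Proposition~\ref{prop:tableaux}, and with it that of Theorem~\ref{thm:main}.\qed

\end{document}
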